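# Hodge classes with support on compact Kähler manifolds

Claude

*Autonomous unpublished manuscript*

On a projective manifold, a Hodge class that vanishes outside a subvariety comes from a Hodge class on a resolution of that subvariety. We prove that this fails on compact Kähler manifolds, already for the class of a rational curve on a threefold, which answers a question of H.-Y. Lin. We also describe the obstruction when the support is a surface, and find all the dimensions in which the failure occurs.

## §1. The index theorem controls classes supported on surfaces

**1.1.** All manifolds below are compact Kähler. (Co)homology is taken with $\mathbb Q$-coefficients, Tate twists are dropped, and homology is identified with cohomology by Poincaré duality. We write $\mathrm{Hdg}_k(Z)\subset H_{2k}(Z)$ for the space of Hodge classes, and $a(Z)$ for the algebraic dimension.

Let $X$ be a connected manifold of dimension $n$, and $Y\subset X$ a closed analytic subset of pure dimension $d<n$. Let $\tilde Y=\sqcup Y_i$ be the disjoint union of Kähler resolutions of the components of $Y$, with the natural map $\iota:\tilde Y\to X$. A class is *supported on* $Y$ if it lies in $\iota_*H_*(\tilde Y)$. Such a class vanishes on $X\smallsetminus Y$. The converse holds by mixed Hodge theory ([D2] 8.2.8; see [F] for the Kähler setting), but we do not use it. Set
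$$\mathrm{Ob}_k(X,Y):=\big(\mathrm{Hdg}_k(X)\cap\iota_*H_{2k}(\tilde Y)\big)\big/\iota_*\mathrm{Hdg}_k(\tilde Y).$$
This space does not depend on the resolutions. It is trivially zero for $k=0$ and for $k\ge d$. It is also zero when $\tilde Y$ is projective, because polarizable Hodge structures are semisimple.

**1.2. Question.** *Is $\mathrm{Ob}_k(X,Y)$ always zero?*

For curve classes on a threefold this is Question 1.9 of [L], which arose in connection with the Oguiso–Peternell problem. Lin gave a positive answer when $Y$ is an irreducible surface ([L] §8). The counterexamples of Zucker [Z] and Voisin [V1] to the Kähler Hodge conjecture do not bear on the question, since their tori have no proper subvarieties of positive dimension.

**Theorem.** *(i) Suppose that $d=2$ and that exactly $m$ of the surfaces $Y_i$ have algebraic dimension $1$. Then $\dim \mathrm{Ob}_1(X,Y)\le\max(m-1,0)$.*

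*(ii) Let $X_0$ be any connected manifold of dimension $n\ge3$ with $a(X_0)=n-1$. For every $m\ge2$, the bound in (i) is attained on some modification $X$ of $X_0$, with $\mathrm{Ob}_1(X,Y)$ spanned by classes of smooth rational curves.*

*(iii) Whenever $0<k<d<n$ and $d\ge3$, there is a pair $(X,Y)$ with $Y$ smooth and connected such that $\mathrm{Ob}_k(X,Y)\ne0$.*

*(iv) Whenever $0<k<n-1$, there are an $X$ of dimension $n$ and a class in $\mathrm{Hdg}_k(X)$ which is supported on a subset of dimension $k+1$, but is not the image of a Hodge class under any holomorphic map $Z\to X$ with $\dim Z\le k+1$. Here $Z$ may be disconnected.*

So for irreducible $Y$ the answer is always positive precisely when $k=0$, $k\ge d$, or $d=2$. For reducible $Y$ the case $d=2$ fails as well, and by (iv) one cannot repair it by changing $Y$.

Part (i) is proved in 1.5, and the other parts in §2.

**1.3.** Let $S$ be a connected surface. Denote by $N\subset H^2(S)$ the space of Hodge classes, and by $R:=N\cap N^\perp$ the radical of the intersection form on $N$.

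We use the following facts from [BHPV], Chapters IV and VI:

- $S$ is projective if $a(S)=2$, or if $N$ contains a class of positive square.
- A non-projective $S$ maps onto a curve if and only if $a(S)=1$.
- If $a(S)=0$, then $S$ is an iterated blow-up of a K3 surface or of a torus.

**Lemma.** *(i) If $a(S)=1$, then $R$ is spanned by the class of a fiber of any map from $S$ onto a curve $C$. In particular, every Hodge class on $S$ has zero image in $H_2(C)$. If $a(S)\neq1$, then $R=0$.*

*(ii) Every isotropic Hodge substructure of $H^2(S)$ lies in $N$.*

*(iii) The Hodge structure $N^\perp/R$ is semisimple and has no non-zero Hodge classes.*

*Proof.* (i) For projective $S$ one has $R=0$ by the index theorem. Otherwise the form on $N$ is negative semidefinite, so $R$ is the set of classes in $N$ of square zero. Also $\dim R\le1$, since the form on $H^{1,1}(S,\mathbb R)$ is non-degenerate with only one positive square. A fiber has square zero, and its class is non-zero because $S$ is Kähler. This settles the case $a(S)=1$.

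For $a(S)=0$ we may assume that $S$ is minimal. A non-zero Hodge class of square zero would then give a non-constant meromorphic function. On a K3 surface this follows from Riemann–Roch. On a torus, the corresponding Hermitian form has rank one, so the class comes from an elliptic quotient.

(ii) One has $\eta\cdot\bar\eta>0$ for non-zero $\eta\in H^{2,0}(S)$. Hence an isotropic substructure is of type $(1,1)$.

(iii) Let $V$ be a Hodge substructure with $R\subset V\subset N^\perp$. By (ii), $V\cap V^\perp$ lies in $N\cap N^\perp$, so it equals $R$. Thus the form induced on $N^\perp/R$ is non-degenerate on every substructure, although it need not be a polarization. Semisimplicity follows by taking orthogonal complements, as in the polarized case (cf. [D1], or [B] 1.5).

Since $R$ has type $(1,1)$, any lift to $N^\perp$ of a Hodge class of $N^\perp/R$ is a Hodge class. It therefore lies in $R$. $\square$

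**1.4.** Now let $d=2$. Set $H:=H^2(\tilde Y)$, and let $N,R\subset H$ be the direct sums of the corresponding spaces for the $Y_i$. Statements (ii) and (iii) of the lemma hold for $H$, with the same proofs. By (i), $R$ has a basis of $m$ fiber classes, where $m$ is as in the theorem. Let $r:=\iota^*:H^2(X)\to H$.

**Proposition.** *A class $\alpha\in\mathrm{Hdg}_1(X)$ lies in $\iota_*N$ if and only if $\alpha\cdot x=0$ for every $x\in H^2(X)$ with $r(x)\in R$.*

*Proof.* By the projection formula, $\iota_*N$ is the annihilator of $r^{-1}(N^\perp)$. This gives the "only if" part.

Conversely, suppose that $\alpha$ kills $r^{-1}(R)$. Then it defines a morphism of Hodge structures $r^{-1}(N^\perp)/r^{-1}(R)\to\mathbb Q$. The source embeds in $N^\perp/R$, so the morphism is zero by 1.3(iii). $\square$

**1.5. Corollary.** *One has $\dim\mathrm{Ob}_1(X,Y)\le\max(m-1,0)$.*

*Proof.* Let $I\subset H$ be the image of $r$. Then $\iota_*H$ is the dual of $I$, so Hodge classes supported on $Y$ are the same as morphisms of Hodge structures $I\to\mathbb Q$. By 1.4, restriction gives an injection
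$$\mathrm{Ob}_1(X,Y)\hookrightarrow(I\cap R)^*.$$
Thus the dimension is at most $m$. Suppose that it equals $m$ and that $m>0$. Then $R\subset I$, and every linear form on $R$ extends to a morphism of Hodge structures $I\to\mathbb Q$.

Set $J:=I\cap I^\perp$. By 1.3(ii), $J\subset N$. The pullback of a Kähler class of $X$ lies in $I\otimes\mathbb R$ and has positive degree on each fiber class, so $R\not\subset J$. Hence there is a morphism $\varphi:I\to\mathbb Q$ which vanishes on $R\cap J$ but not on $R$.

The restriction $\varphi|_J$ factors through $J/(J\cap R)\subset N/R$. The form on $N/R$ is non-degenerate, so there is $\beta\in N$ with $\varphi(x)=\beta\cdot x$ for all $x\in J$. Then $x\mapsto\varphi(x)-\beta\cdot x$ is a morphism of Hodge structures $I/J\to\mathbb Q$.

The form on $I/J$ is non-degenerate, so this morphism is the product with some $\gamma\in I$ whose image in $I/J$ is a Hodge class. Since $J$ has type $(1,1)$, we have $\gamma\in N$. So $\varphi$ is the product with $\beta+\gamma\in N$, and it vanishes on $R$. This is a contradiction. $\square$

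*Remark.* For irreducible $Y$ this recovers Lin's result, whose proof also rests on the index theorem. The corollary gives the same vanishing for any number of components, provided at most one of them has algebraic dimension $1$.

## §2. Non-algebraic elliptic fibrations give Hodge classes that do not lift

**2.1.** Let $X_0$ be a connected manifold of dimension $n\ge3$ with $a(X_0)=n-1$, and let $m\ge2$. Together with 1.5, the next statement gives part (ii) of the theorem.

**Proposition.** *There are a modification $X\to X_0$, smooth connected surfaces $Y_1,\dots,Y_m\subset X$ of algebraic dimension $1$, and smooth rational curves $\ell_2,\dots,\ell_m\subset X$ such that the classes $[\ell_i]$ are supported on $Y:=\cup Y_i$ and are linearly independent in $\mathrm{Ob}_1(X,Y)$.*

*Proof.* (a) After blowing up $X_0$, we may assume that its algebraic reduction is a holomorphic map $f_0:X_0\to B_0$ with connected fibers, where $B_0\subset\mathbb P^M$ is smooth of dimension $n-1$.

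Consider the linear subspaces of $\mathbb P^M$ of codimension $n-2$. By Bertini's theorem, those transversal both to $B_0$ and to the map $X_0\to\mathbb P^M$ form a dense Zariski open subset $U$ of the Grassmannian. Each of them cuts out a smooth connected curve $C\subset B_0$ transversal to $f_0$, and $S_C:=f_0^{-1}(C)$ is a smooth connected surface.

We claim that infinitely many of the $S_C$ are not projective. Pairs of distinct points of $B_0$, together with a linear subspace through them, form an irreducible variety. This variety dominates both $B_0\times B_0$ and the Grassmannian. So two general points of $B_0$ lie on a curve coming from $U$, and this curve is not in any prescribed finite list.

If the claim were false, two general points of $X_0$ would lie on a connected projective surface, hence on a connected curve. By Campana's theorem [C], a compact Kähler manifold with this property has algebraic dimension equal to its dimension. This contradicts $a(X_0)=n-1$.

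(b) Choose distinct curves $C_1,\dots,C_m$ as above, with $S_{C_i}$ non-projective and with no $C_i$ contained in the set of critical values of $f_0$. For $i\ge2$ pick a regular value $b_i\in C_i$ which lies on no other $C_j$.

Let $B\to B_0$ be the blow-up of the points $b_i$, and put $X:=X_0\times_{B_0}B$, with projection $f:X\to B$. Thus $X$ is the blow-up of $X_0$ along the smooth fibers $F_i:=f_0^{-1}(b_i)$. Let $C_i'\subset B$ be the strict transform of $C_i$, and let $e_i$ be a line in the exceptional divisor over $b_i$. Set
$$Y_i:=f^{-1}(C'_i)\simeq S_{C_i},\qquad \ell_i:=\mathrm{pt}\times e_i\subset F_i\times e_i=f^{-1}(e_i).$$

In $H_2(B)$ one has $[C_1']-[C_i']=[e_i]$. The map $f$ is transversal to these curves, so $[Y_1]-[Y_i]=[F_i\times e_i]$. Since $X_0$ is Kähler, there is a rational class $\sigma\in H^2(X_0)$ of degree $1$ on the smooth fibers of $f_0$. Pulling it back to $X$, we get
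$$[\ell_i]=\sigma\cap[F_i\times e_i]=\iota_*\big(\sigma|_{Y_1}-\sigma|_{Y_i}\big).$$
So $[\ell_i]$ is supported on $Y$.

By 1.3(i), $f_*$ kills $\iota_*\mathrm{Hdg}_1(\tilde Y)$. On the other hand, the classes $f_*[\ell_i]=[e_i]$ are linearly independent. $\square$

*Remarks.* (a) Sometimes no blow-up is needed. Let $\pi:S\to\mathbb P^1$ be a non-projective elliptic K3 surface. Take $X=S\times\mathbb P^1$, let $Y_1$ be the graph of $\pi$, and let $Y_2=S\times\{0\}$. Then $[Y_1]-[Y_2]=[F\times\mathbb P^1]$, where $F$ is a fiber of $\pi$. The same computation shows that $[\mathrm{pt}\times\mathbb P^1]$ is a non-zero element of $\mathrm{Ob}_1(X,Y_1\cup Y_2)$. Here $X$ is a simply connected threefold.

(b) Voisin [V2] conjectured that, on a projective manifold, a cycle whose class vanishes outside $Y$ is homologous to a cycle contained in $Y$. The curves $\ell_i$ show that this statement does not extend to Kähler manifolds.

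**2.2.** The remaining examples use the classical non-algebraic extensions of an abelian variety by an elliptic curve. Let $A=V/\Lambda$ be an abelian variety of dimension $g\ge1$, and let $E$ be an elliptic curve. For a homomorphism $\rho:\Lambda\to E$, let $T$ be the quotient of $V\times E$ by the graph of $\rho$. We get an exact sequence of complex tori
$$0\to E\to T\xrightarrow{\ \pi\ }A\to0 .$$

**Lemma.** *For very general $\rho$ the torus $T$ is not algebraic. If $T$ is not algebraic and $A$ is simple, then every irreducible curve in $T$ is a fiber of $\pi$.*

*Proof.* If $T$ is algebraic, Poincaré reducibility gives a homomorphism $T\to E$ whose restriction to $E$ is multiplication by some $\nu\ge1$. Then $\nu\rho$ extends to a holomorphic homomorphism $V\to E$. Such $\rho$ form a countable union of $g$-dimensional families, while $\mathrm{Hom}(\Lambda,E)$ has dimension $2g$.

A translate of any irreducible curve in $T$ lies in an abelian subvariety $T'$, namely the image of the Jacobian of its normalization. If the curve is not a fiber and $A$ is simple, then $\pi(T')=A$. So $T$ is a quotient of $T'\times E$, hence algebraic. $\square$

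**2.3.** We turn to part (iii). Take $A=E$ in 2.2, and let $T$ be a non-algebraic extension of $E$ by $E$. Embed $E$ in $\mathbb P^2$, and let
$$W\subset T\times E\subset T\times\mathbb P^2$$
be the graph of $\pi$. Let $\tau:X\to T\times\mathbb P^2$ be the blow-up of $W$, and $Y$ the strict transform of $T\times E$. Since $W$ is a divisor in $T\times E$, we have $Y\simeq T\times E$. So $Y$ is a smooth connected threefold in the fourfold $X$.

**Proposition.** *Both $\mathrm{Ob}_1(X,Y)$ and $\mathrm{Ob}_2(X,Y)$ are non-zero.*

*Proof.* Let $q:D\to W$ be the exceptional $\mathbb P^1$-bundle. By the blow-up formula, $x\mapsto(\tau_*x,\ q_*(x|_D))$ is an isomorphism of Hodge structures
$$H^j(X)\xrightarrow{\ \sim\ }H^j(T\times\mathbb P^2)\oplus H^{j-2}(W).$$
The divisor $Y$ meets $D$ transversally along a section of $q$. So the isomorphism sends $\iota_*y$ to $(\tau_*\iota_*y,\ y|_W)$.

The kernel of $\tau_*\iota_*$ is $K:=H^*(T)\otimes H^1(E)$. Under the identification $W\simeq T$, the restriction map on $K$ is $u\otimes w\mapsto u\cup\pi^*w$.

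Let $y\in K$. Then $\iota_*y$ is a Hodge class as soon as $y|_W$ is one. Moreover, any $y'$ with $\iota_*y'=\iota_*y$ lies in $K$ and satisfies $y'|_W=y|_W$. It therefore suffices to find, in degrees $4$ and $2$, a class $y\in K$ such that $y|_W$ is a Hodge class but is not the restriction of a Hodge class from $K$.

*Degree $4$, i.e., $k=1$.* The relevant part of $K$ is
$$H^3(T)\otimes H^1(E)=\mathrm{Hom}(H_1(E),H_1(T)).$$
Up to sign, $y|_W\in H^4(W)=\mathbb Q$ is the trace of $\pi_*\circ y$ on $H_1(E)$. Since $\pi_*$ is surjective, this trace is non-zero for some $y$.

A Hodge class in this space is a rational multiple of a homomorphism $\varphi:E\to T$. By 2.2 one has $\pi\varphi=0$, so its trace is zero.

*Degree $2$, i.e., $k=2$.* The relevant part of $K$ is $H^1(T)\otimes H^1(E)$. Its Hodge classes are rational multiples of homomorphisms $\psi:T\to E$. Every such $\psi$ kills $\ker\pi$, for otherwise $(\pi,\psi):T\to E\times E$ would be an isogeny. So the Hodge classes lie in $\pi^*H^1(E)\otimes H^1(E)$, and their restrictions to $W$ lie in $\pi^*H^2(E)$.

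Let $y_0\in H^1(\ker\pi)\otimes H^1(E)$ be the middle Künneth component of the diagonal of $E\times E$, and let $y\in H^1(T)\otimes H^1(E)$ be any rational lift of $y_0$. Since $y_0$ has type $(1,1)$, the $(0,2)$-component of $y$ lies in $\pi^*H^{0,1}(E)\otimes H^{0,1}(E)$. This space restricts to zero on $W$, so $y|_W$ is a Hodge class.

The image of $y|_W$ in
$$\big(H^1(T)\wedge\pi^*H^1(E)\big)\big/\pi^*H^2(E)\simeq H^1(\ker\pi)\otimes H^1(E)$$
is $y_0\ne0$. Hence $y|_W\notin\pi^*H^2(E)$. $\square$

**Corollary.** *Part (iii) of the theorem holds.*

*Proof.* Write $k=k_0+j$ with $k_0\in\{1,2\}$ and $0\le j\le d-3$. Let $\alpha$ represent a non-zero element of $\mathrm{Ob}_{k_0}(X,Y)$. The Hodge class $\alpha\times[\mathbb P^j]$ on $X\times\mathbb P^{n-4}$ is supported on $Y\times\mathbb P^{d-3}$.

Suppose it were the image of a Hodge class $\beta$ on $Y\times\mathbb P^{d-3}$, and let $h$ be the hyperplane class. Then $\alpha$ would be the image of the Hodge class $\mathrm{pr}_{Y*}(h^j\cap\beta)$, which is a contradiction. $\square$

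**2.4.** Finally we prove part (iv). Let $A$ be a simple abelian surface, and let $T$ be a non-algebraic extension of $A$ by $E$.

Pick a very ample line bundle $L$ on $A$, and let $B\subset A\times\mathbb P^1$ be a general member of $|L\boxtimes\mathcal O(2)|$. It is a smooth connected projective surface. The projection $c:B\to A$ is finite of degree $2$, since three general sections of $L$ have no common zero. By the weak Lefschetz theorem, $H^1(B)=c^*H^1(A)$.

Let $\xi\in H^2(B)$ be the pullback of the point class of $\mathbb P^1$, and set $\delta:=2\xi-c^*L$. Since $c_*\xi=L$, we have
$$c_*\delta=0,\qquad \delta\cdot\xi=-L^2\ne0.$$
For $u,u'\in H^1(A)$ we get $\delta\cdot c^*u\cdot c^*u'=c_*\delta\cdot u\cdot u'=0$. By Poincaré duality on $B$, this means that
$$\delta\cup c^*H^1(A)=0\quad\text{in } H^3(B).\tag{$*$}$$

Set $X:=B\times_AT$. It is a submanifold of $B\times T$, hence a Kähler threefold. The projection $p:X\to B$ is a principal $E$-bundle, and the projection $b:X\to T$ is finite. Choose a rational class $\sigma\in H^2(T)$ of degree $1$ on $E$, and put
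$$\alpha:=b^*\sigma\cup p^*\delta\in H^4(X)=H_2(X).$$

**Proposition.** *The class $\alpha$ is a Hodge class supported on a surface. It is not of the form $g_*\beta$ for any holomorphic map $g:Z\to X$ with $\dim Z\le2$ and any $\beta\in\mathrm{Hdg}_1(Z)$.*

*Proof.* The subspace $\pi^*H^{0,1}(A)$ has codimension $1$ in $H^{0,1}(T)$. Hence
$$H^{0,2}(T)=\pi^*H^{0,1}(A)\wedge H^{0,1}(T).$$
By $(*)$, it follows that $b^*\sigma^{0,2}\cup p^*\delta=0$. So the $(1,3)$-component of $\alpha$ vanishes, and $\alpha$ is a Hodge class.

Write $\delta=\sum n_i[C_i]$ with $C_i\subset B$ irreducible curves, and let $Y:=\cup\,p^{-1}(C_i)$. Then $\alpha=\iota_*\big(\sum n_i\,b^*\sigma|_{Y_i}\big)$, so $\alpha$ is supported on $Y$.

One has $p_*\alpha=\delta\ne0$. It remains to check that $p_*g_*\beta=0$ for all $g$ and $\beta$ as in the statement. We may assume that $Z$ is connected.

By 2.2 and the finiteness of $b$ and $c$, every irreducible curve in $X$ is a fiber of $p$. If $Z$ is projective, any two of its points lie on a connected curve, so $pg$ is constant. Otherwise $Z$ is a surface with $a(Z)\le1$, so $pg(Z)$ is a point or a curve. In the case of a curve, $pg$ factors through its normalization, and $p_*g_*\beta=0$ by 1.3(i). $\square$

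**Corollary.** *Part (iv) of the theorem holds.*

*Proof.* The Hodge class $\alpha\times[\mathbb P^{k-1}]$ on $X\times\mathbb P^{n-3}$ is supported on $Y\times\mathbb P^{k-1}$, which has dimension $k+1$. Suppose that it equals $g_*\beta$, where
$$g=(g_1,g_2):Z\to X\times\mathbb P^{n-3},\qquad\dim Z\le k+1,\qquad\beta\in\mathrm{Hdg}_k(Z).$$
Let $Z'$ be the preimage under $g_2$ of a general linear subspace of codimension $k-1$. It is a manifold of dimension at most $2$. Intersecting with $h^{k-1}$ and projecting to $X$, we get $\alpha=(g_1|_{Z'})_*(\beta|_{Z'})$. This contradicts the proposition. $\square$

## References

[B] A. Beilinson, *Remarks on Grothendieck's standard conjectures*, arXiv preprint, 2010.

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact complex surfaces*, 2nd ed., Springer, 2004.

[C] F. Campana, *Coréduction algébrique d'un espace analytique faiblement kählérien compact*, Invent. Math. 63 (1981), 187–223.

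[D1] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971), 5–57.

[D2] P. Deligne, *Théorie de Hodge III*, Publ. Math. IHÉS 44 (1974), 5–77.

[F] A. Fujiki, *Duality of mixed Hodge structures of algebraic varieties*, Publ. RIMS 16 (1980), 635–667.

[L] H.-Y. Lin, *On the dual positive cones and the algebraicity of a compact Kähler manifold*, arXiv:2001.10654.

[V1] C. Voisin, *A counterexample to the Hodge conjecture extended to Kähler varieties*, Int. Math. Res. Not. 2002, no. 20, 1057–1075.

[V2] C. Voisin, *The generalized Hodge and Bloch conjectures are equivalent for general complete intersections*, Ann. Sci. Éc. Norm. Supér. 46 (2013), 449–475.

[Z] S. Zucker, *The Hodge conjecture for cubic fourfolds*, Compositio Math. 34 (1977), 199–209.
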